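\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Gaussian concentration for sub-critical ERGMs]
{Sub-critical exponential random graphs:\\ a short static proof of Gaussian concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganguly and Nam proved that Lipschitz functions of a ferromagnetic exponential
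random graph have Gaussian tails in the whole sub-critical phase. Their argument
combines burn-in and contraction estimates for the Glauber dynamics with Stein's
method of exchangeable pairs. We give a short proof of the same theorem in which
no Markov chain appears. The FKG inequality reduces the theorem to one estimate
on the mean edge density in a constant external field. That estimate follows by
testing the formula for the conditional probability $q$ of an edge against $q^k$
and $q^{-k}$, and applying the inequality of arithmetic and geometric means.
Their central limit theorem and their Wasserstein bound, the latter without its
logarithmic factor, then take a few lines each.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{exponential random graph model} (ERGM) is the Gibbs measure on graphs
whose Hamiltonian is a linear combination of subgraph counts. It is a standard
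model of clustering in networks. It is also a basic example of a mean-field spin
system that has no exact solution.

Two works laid the foundations of its theory in the dense ferromagnetic case.
Bhamidi, Bresler and Sly \cite{bbs} identified a high temperature, or
sub-critical, phase in which the Glauber dynamics mixes rapidly. Chatterjee and
Diaconis \cite{cd} computed the free energy by large deviation methods and showed
that, to leading order, the model resembles a mixture of Erd\H{o}s--R\'enyi
graphs. Neither result gives concentration on the scale of the true fluctuations.
Sambale and Sinulis \cite{ss} obtained such concentration under Dobrushin's
condition, and Ganguly and Nam \cite{gn} reached the entire sub-critical phase.
Their theorem has since become a basic tool in the fluctuation theory of the
model; see for instance \cite{flsz,w2}.

Outside Dobrushin's regime the total influence of an edge on the other edges is
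less than one only at typical configurations. The proof in \cite{gn} therefore
uses the burn-in theorem of \cite{bbs} to bring the dynamics to a set where all
rooted subgraph counts are typical, proves contraction on that set, and converts
the resulting coupling estimates into tail bounds through a theorem of Chatterjee
\cite{c}. The later treatments known to us are also dynamical. Winstein \cite{w1}
derives concentration in metastable wells from the mixing results of \cite{bnn},
and Liu, Liu and Lu \cite{lll} derive variance and covariance estimates, uniform
in the parameters, from the Glauber dynamics.

Here we prove the theorem of Ganguly and Nam directly at equilibrium. The proof
needs no set of typical configurations, no mixing estimate and no large deviation
principle. The only result it quotes is the FKG inequality. We begin with the
notation.

\subsection{Configurations and notation}
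Let $n\ge2$ and $M=\binom n2$. A graph on $[n]=\{1,\dots,n\}$ is a point
$x=(x_e)$ of $\cG_n=\{0,1\}^{E(K_n)}$, and $\cG_n$ is ordered coordinatewise. The
letters $e$ and $j$ denote edges of $K_n$. We write $x_{e+}$ and $x_{e-}$ for $x$
with the coordinate $e$ set to $1$ and to $0$, and put
\[
\partial_e g(x)=g(x_{e+})-g(x_{e-}),\qquad
x_S=\prod_{j\in S}x_j\quad (S\subset E(K_n)).
\]
An empty product equals $1$. ``Increasing'' and ``decreasing'' are meant in the
weak sense.

\subsection{The Gibbs measure and an external field}
Fix simple graphs $G_i=(V_i,E_i)$, $1\le i\le s$, each with at least one edge,
and parameters $\bbeta=(\beta_1,\dots,\beta_s)$. The Hamiltonian is
\begin{equation}\label{ham}
H(x)=\sum_{i=1}^s\frac{\beta_i}{n^{|V_i|-2}}\sum_{\psi}x_{\psi(E_i)},
\end{equation}
where $\psi$ runs over the injections $V_i\to[n]$. We assume that the model is
\emph{ferromagnetic}: $\beta_i\ge0$ whenever $|E_i|\ge2$. This includes the
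setting of \cite{gn}, where all the $\beta_i$ are positive. For $h\in\R$ define
probability measures on $\cG_n$ by
\[
\pi_h(x)\propto\exp\Big(H(x)+h\sum_e x_e\Big).
\]
The ERGM is $\pi=\pi_0$. We write $X$ for the random graph, $\E_h$ for
expectation under $\pi_h$, and $\P,\E$ when $h=0$. Each $\pi_h$ is invariant
under permutations of the vertices, so the \emph{edge density}
\[
m(h)=\E_hX_e
\]
does not depend on $e$.

\subsection{The high temperature phase}
Set
\[
\Phi(z)=\frac{\exp(z)}{1+\exp(z)},\qquad
\Psi(u)=\sum_{i=1}^s2\beta_i|E_i|u^{|E_i|-1},\qquad \varphi=\Phi\circ\Psi .
\]
As in \cite{bbs,gn}, $\bbeta$ is called \emph{sub-critical} if $\varphi$ has
exactly one fixed point $p$ in $[0,1]$, and $\varphi'(p)<1$. We use this
hypothesis through the function
\[
\Gamma(u)=\Phi^{-1}(u)-\Psi(u),\qquad 0<u<1 .
\]
It tends to $-\infty$ at $0$ and to $+\infty$ at $1$, and its only zero is $p$.
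Also $\Gamma'(p)=\frac{1-\varphi'(p)}{p(1-p)}>0$. Hence
\begin{equation}\label{sign}
\Gamma(u)/(u-p)\ \text{ extends to a continuous, strictly positive function on }(0,1).
\end{equation}

\section{Statements of the results}

From now on $\bbeta$ is ferromagnetic and sub-critical. The positive constants
$c,C,K$, and those implicit in $O(\cdot)$, depend only on $\bbeta$ and
$G_1,\dots,G_s$.

\medskip\noindent\textbf{Concentration of measure.}
For a nonzero vector $\bv=(v_e)$ with nonnegative entries, we say that
$f:\cG_n\to\R$ belongs to $\Lip(\bv)$ if
$|f(x)-f(y)|\le\sum_ev_e|x_e-y_e|$ for all $x,y$. The following is the main
theorem of Ganguly and Nam \cite[Theorem 1]{gn}.

\begin{maintheorem}\label{main}
There is $c>0$ such that for all $n\ge2$, $f\in\Lip(\bv)$ and $t\ge0$,
\[
\P\big(|f(X)-\E f(X)|>t\big)\le
2\exp\Big(-\frac{ct^2}{\|\bv\|_1\|\bv\|_\infty}\Big).
\]
\end{maintheorem}

The two applications in \cite{gn} also follow quickly from our argument. We
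include them for completeness. (We do not address the Poincar\'e inequality of
\cite{gn}.)

\medskip\noindent\textbf{Central limit theorem.}
The next statement is \cite[Theorem 2]{gn} when $A_n$ is a matching with $o(n)$
edges. For the total number of edges, which it does not cover, see
\cite{flsz,w2,mw,lll}.

\begin{maintheorem}\label{clt}
Let $A_n\subset E(K_n)$ have maximum degree $o(n)$, with $|A_n|\to\infty$, and
let $T_n=\sum_{e\in A_n}X_e$. Then $(T_n-\E T_n)/\sqrt{\Var T_n}$ converges in
law to $N(0,1)$.
\end{maintheorem}

\medskip\noindent\textbf{Wasserstein distance.}
Let $W_1(\pi,\nu)$ be the minimum of $\sum_e\P(X_e\ne Y_e)$ over all couplings of
$X\sim\pi$ and $Y\sim\nu$. The bound below is due to Reinert and Ross \cite{rr}.
It appears with an extra factor $\sqrt{\log n}$ as \cite[Theorem 3]{gn}; see also
\cite{w3}.

\begin{maintheorem}\label{wass}
If $\nu$ is the law of the Erd\H{o}s--R\'enyi graph $G(n,p)$, then
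$W_1(\pi,\nu)\le Cn^{3/2}$.
\end{maintheorem}

\section{Main ideas of the proof and organization of the article}

\subsection{From Lipschitz functions to the edge density}
The measure $\pi$ tilted by $\exp(\lambda f)$ need be neither symmetric nor
ferromagnetic. However, it lies stochastically between $\pi_{-h}$ and $\pi_h$ for
$h=\lambda\|\bv\|_\infty$, and these two measures are both. It follows that the
tilt moves the mean of $f$ by at most $\|\bv\|_1(m(h)-m(-h))$. Theorem \ref{main}
thus reduces to the single estimate $m(h)=p+O(|h|+1/n)$.

The ingredients of this step are classical. The stochastic comparison is a
special case of Holley's inequality \cite{h}, and the trick of making $f$
monotone by adding a linear function goes back to Newman \cite{n}. Related steps
occur in recent work on the ERGM. A perturbed Glauber dynamics is compared with
two ferromagnetic ones in \cite{lll}, and exponential moments are bounded through
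tilted means, under a Dobrushin-type condition, in \cite{lssx}.

\subsection{Estimating the edge density}
Let $q_e$ be the conditional probability that $e$ is present, given the other
edges. Then $\Phi^{-1}(q_e)$ is a polynomial in the variables $X_j$. Inside an
expectation, each $X_j$ can be replaced by $q_j$ at a cost $O(1/n)$. Mean-field
equations of this kind are familiar from \cite{c,cdey}. The difficulty is that
they involve many different $q_j$.

We close the equations by testing them against $q_e^k$ and $q_e^{-k}$ for a fixed
$k$. All the $q_j$ have the same law, so the AM--GM inequality lets us replace
every $q_j$ by $q_e$. This gives an upper bound for the first test function and a
lower bound for the second. By \eqref{sign}, the two bounds together force $q_e$
to be close to $p$. This step takes the place of both the burn-in and the
contraction estimate. It is related to the use of H\"older's inequality in the
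variational problem of \cite{cd}, and to the comparison of extreme subgraph
densities with $\varphi$ in \cite{bbs}, but we have not seen it elsewhere.

The bound $m(0)=p+O(1/n)$ itself is known. Fang, Liu, Su and Wang
\cite[Proposition 1.1]{flsw} proved it by Stein's method, locally uniformly in
$\bbeta$. What matters here is that our proof of it assumes no concentration or
mixing result, so that it can serve as the source of Theorem \ref{main}.

\subsection{Organization of the article}
Section \ref{s:density} estimates the edge density, and Section \ref{s:main}
deduces Theorem \ref{main}. Theorems \ref{clt} and \ref{wass} are proved in
Sections \ref{s:clt} and \ref{s:wass}.

\section{The edge density in the high temperature regime}\label{s:density}

The conditional probabilities under $\pi_h$ are
\[
q_e:=\E_h\big[X_e\,\big|\,(X_j)_{j\ne e}\big]=\Phi\big(\partial_eH(X)+h\big).
\]
By symmetry they all have the same law under $\pi_h$. We write
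$q_S=\prod_{j\in S}q_j$.

\begin{proposition}\label{density}
For all $n\ge2$, $h\in\R$ and $e\in E(K_n)$,
\[
|m(h)-p|\le C\Big(|h|+\frac1n\Big),\qquad
\E_h(q_e-p)^2\le C\Big(|h|+\frac1n\Big).
\]
\end{proposition}

Both left sides are at most $1$, so we assume $|h|\le1$ for the rest of this
section. Let $k=\max_i|E_i|$. Collecting the terms of \eqref{ham} that contain
$x_e$, we can write
\begin{equation}\label{field}
\partial_eH(x)=\sum_Sw_{e,S}\,x_S ,
\end{equation}
where $S$ runs over the subsets of $E(K_n)\setminus\{e\}$ with $|S|<k$, and
$w_{e,S}\ge0$ for $S\neq\emptyset$. The number of injections $\psi$ with
$e\in\psi(E_i)$ is
\[
2|E_i|\prod_{l=2}^{|V_i|-1}(n-l)=2|E_i|n^{|V_i|-2}\big(1+O(1/n)\big).
\]
Only $O(n^{|V_i|-3})$ of them also have a given edge $j\ne e$ in $\psi(E_i)$,
because $e$ and $j$ cover at least three vertices. Therefore, uniformly in
$u\in[0,1]$, $e$ and $j$,
\begin{equation}\label{weights}
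\sum_S|w_{e,S}|\le C,\qquad
\sum_Sw_{e,S}u^{|S|}=\Psi(u)+O(1/n),\qquad
\sum_{S\ni j}w_{e,S}\le\frac Cn .
\end{equation}
By the first and third of these, there is a compact interval $J\subset(0,1)$,
containing $p$ and independent of $n$ and $h$, such that
\begin{equation}\label{smooth}
q_e\in J\qquad\text{and}\qquad\|\partial_jq_e\|_\infty\le C/n
\qquad\text{for all }e,j.
\end{equation}

\begin{lemma}\label{replace}
For $r=\pm k$ and $|S|<k$, we have $\E_h[q_e^rX_S]=\E_h[q_e^rq_S]+O(1/n)$.
\end{lemma}

\begin{proof}
Any $g:\cG_n\to\R$ satisfies $g(x)=g(x_{j-})+x_j\partial_jg(x)$, and $X_j-q_j$ is
orthogonal to every function of the coordinates other than $j$. Hence
\begin{equation}\label{center}
\big|\E_h[(X_j-q_j)g(X)]\big|\le\|\partial_jg\|_\infty .
\end{equation}
If $S=\{j_1,\dots,j_d\}$, then
\[
q_e^r(X_S-q_S)=\sum_{l=1}^d(X_{j_l}-q_{j_l})\,g_l,\qquad
g_l=q_e^r\,q_{j_1}\cdots q_{j_{l-1}}X_{j_{l+1}}\cdots X_{j_d}.
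\]
By \eqref{smooth}, $g_l$ is a product of at most $k$ bounded factors, each of
which changes by $O(1/n)$ when the coordinate $j_l$ is flipped. Now apply
\eqref{center} to each term.
\end{proof}

\begin{lemma}\label{amgm}
For $d=|S|<k$,
\[
\E_h[q_e^kq_S]\le\E_h[q_e^{k+d}]\qquad\text{and}\qquad
\E_h[q_e^{-k}q_S]\ge\E_h[q_e^{-k+d}],
\]
with equality if $S=\emptyset$.
\end{lemma}

\begin{proof}
The AM--GM inequality, for $k+d$ and for $k$ positive numbers respectively, gives
\[
(k+d)\,q_e^kq_S\le k\,q_e^{k+d}+\sum_{j\in S}q_j^{k+d},\qquad
k\,q_e^{d-k}\le(k-d)\,q_e^{-k}q_S+\sum_{j\in S}q_j^{d-k}.
\]
Take expectations and use that each $q_j$ has the law of $q_e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Put $\e=|h|+1/n$. By \eqref{field}, $\Phi^{-1}(q_e)=h+\sum_Sw_{e,S}X_S$. Multiply
by $q_e^r$ with $r=\pm k$, take expectations, and use Lemma \ref{replace}:
\[
\E_h\big[q_e^r\,\Phi^{-1}(q_e)\big]=\sum_Sw_{e,S}\,\E_h[q_e^rq_S]+O(\e).
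\]
We compare the sum on the right with
\[
\sum_Sw_{e,S}\,\E_h[q_e^{r+|S|}]=\E_h[q_e^r\,\Psi(q_e)]+O(1/n),
\]
where the equality comes from \eqref{weights}. By Lemma \ref{amgm}, and since
$w_{e,S}\ge0$ for $S\ne\emptyset$, the first sum is at most the second if $r=k$,
and at least the second if $r=-k$. In terms of
$\Gamma_\pm(u)=(u/p)^{\pm k}\,\Gamma(u)$, this says that
\begin{equation}\label{key}
\E_h\Gamma_+(q_e)\le C\e\qquad\text{and}\qquad\E_h\Gamma_-(q_e)\ge-C\e .
\end{equation}

The function $(u/p)^k-(u/p)^{-k}$ has the property \eqref{sign}, just as $\Gamma$
does. As $J$ is compact, their product satisfies
$\Gamma_+(u)-\Gamma_-(u)\ge c(u-p)^2$ on $J$. Subtracting the inequalities in
\eqref{key} therefore gives
\[
\E_h(q_e-p)^2\le C\e .
\]
Finally, $\Gamma_\pm(u)=\Gamma'(p)(u-p)+O((u-p)^2)$ on $J$ by Taylor's formula.
Since $\E_hq_e=m(h)$, we obtain
\[
\E_h\Gamma_\pm(q_e)=\Gamma'(p)\,(m(h)-p)+O(\e).
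\]
As $\Gamma'(p)>0$, the first inequality in \eqref{key} now gives $m(h)-p\le C\e$,
and the second gives $m(h)-p\ge-C\e$.
\end{proof}

\section{Gaussian concentration: Proof of Theorem \ref{main}}\label{s:main}

The FKG inequality \cite{fkg} states that if a strictly positive probability
measure $\rho$ on $\{0,1\}^M$ satisfies
$\rho(x\vee y)\rho(x\wedge y)\ge\rho(x)\rho(y)$ for all $x,y$, then any two
increasing functions have nonnegative covariance under $\rho$. It applies to
every $\pi_h$, because $(x\vee y)_S+(x\wedge y)_S\ge x_S+y_S$, with equality when
$|S|=1$. In particular, let $g$ be increasing and let $\mu$ be a probability
measure, with expectation $\E_\mu$. Then $\E_\mu g\ge\E_hg$ if the density
$\mu/\pi_h$ is increasing, and $\E_\mu g\le\E_hg$ if it is decreasing.

\begin{lemma}\label{sandwich}
Let $f\in\Lip(\bv)$, $\lambda\ge0$ and $h=\lambda\|\bv\|_\infty$. Then
\[
\log\E\exp\big(\lambda(f-\E f)\big)\le\lambda\|\bv\|_1\big(m(h)-m(-h)\big).
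\]
\end{lemma}

\begin{proof}
Let $\mu\propto\exp(\lambda f)\,\pi$. Since $|\lambda\,\partial_ef|\le h$, the
density $\mu/\pi_{-h}$ is increasing and $\mu/\pi_h$ is decreasing. The same
holds with $\pi$ in place of $\mu$. So for increasing $g$, both $\E_\mu g$ and
$\E g$ lie in $[\E_{-h}g,\E_hg]$, and
\[
|\E_\mu g-\E g|\le\E_hg-\E_{-h}g .
\]
Let $L(x)=\sum_ev_ex_e$. The functions $(L+f)/2$ and $(L-f)/2$ are increasing,
their difference is $f$, and their sum is $L$. Applying the last bound to both
and adding, we get
\[
\E_\mu f-\E f\le\E_hL-\E_{-h}L=\|\bv\|_1\big(m(h)-m(-h)\big).
\]
It remains to note that, by Jensen's inequality,
\[
\log\E\exp(\lambda f)=-\log\E_\mu\exp(-\lambda f)\le\lambda\E_\mu f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma^2=\|\bv\|_1\|\bv\|_\infty$. From $\|\bv\|_1\le n^2\|\bv\|_\infty$ we
get $\|\bv\|_1/n\le\sigma$. Lemma \ref{sandwich} and Proposition \ref{density}
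give, for every $\lambda\ge0$,
\[
\log\E\exp\big(\lambda(f-\E f)\big)
\le C\lambda\|\bv\|_1\Big(\lambda\|\bv\|_\infty+\frac1n\Big)
\le C\lambda^2\sigma^2+C\lambda\sigma\le K\lambda^2\sigma^2+\frac12,
\]
with $K=C+C^2/2$. The same bound holds for $-f$. Markov's inequality with
$\lambda=t/(2K\sigma^2)$ yields
\[
\P(|f-\E f|>t)\le2\exp\Big(\frac12-\frac{t^2}{4K\sigma^2}\Big)
\le4\exp\Big(-\frac{t^2}{4K\sigma^2}\Big).
\]
A probability is at most its square root, so the theorem holds with $c=1/(8K)$.
\end{proof}

\section{Central limit theorem: Proof of Theorem \ref{clt}}\label{s:clt}

We use Newman's inequality \cite[Theorem 1]{n}. If $Z_1,\dots,Z_N$ have finite
variances, and increasing functions of them are nonnegatively correlated, then
for real $\theta$,
\[
\Big|\E\exp\Big(\mathrm{i}\theta\sum_aZ_a\Big)-\prod_a\E\exp(\mathrm{i}\theta Z_a)\Big|
\le\theta^2\sum_{a\ne b}\Cov(Z_a,Z_b).
\]

\begin{proof}[Proof of Theorem \ref{clt}]
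The covariance estimate is obtained as in \cite{gn}. Theorem \ref{main} gives
$\Var(\sum_eX_e)\le CM$, so by symmetry $\sum_j\Cov(X_e,X_j)\le C$ for each $e$.
The terms are nonnegative by FKG. They take one value on the $2(n-2)$ edges
adjacent to $e$, and one value on the $\binom{n-2}2$ edges disjoint from $e$.
These values are therefore $O(1/n)$ and $O(1/n^2)$. Let $\Delta_n$ be the maximum
degree of $A_n$. Since $|A_n|\le n\Delta_n$,
\[
\sum_{e,j\in A_n,\ e\ne j}\Cov(X_e,X_j)
\le C|A_n|\Big(\frac{\Delta_n}n+\frac{|A_n|}{n^2}\Big)=o(|A_n|).
\]
As $m(0)\to p$, it follows that $\Var T_n=(1+o(1))\,p(1-p)|A_n|$. By Newman's
inequality, the characteristic function of $(T_n-\E T_n)/\sqrt{\Var T_n}$ changes
by $o(1)$ at each point when the $X_e$ are replaced by independent
Bernoulli$(m(0))$ variables. The classical central limit theorem finishes the
proof.
\end{proof}

\section{The Wasserstein distance: Proof of Theorem \ref{wass}}\label{s:wass}

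\begin{proof}[Proof of Theorem \ref{wass}]
Label the edges $1,\dots,M$. Under $\pi$, the tower property gives
\[
R_j:=\P(X_j=1\mid X_1,\dots,X_{j-1})=\E[q_j\mid X_1,\dots,X_{j-1}].
\]
Take independent uniform variables $U_1,\dots,U_M$ on $[0,1]$, and set
successively $X_j=\mathbf 1\{U_j\le R_j\}$ and $Y_j=\mathbf 1\{U_j\le p\}$. Then
$X\sim\pi$ and $Y\sim\nu$. By Jensen's inequality and Proposition \ref{density}
with $h=0$,
\[
\P(X_j\ne Y_j)=\E|R_j-p|\le\E|q_j-p|\le Cn^{-1/2}.
\]
Summing over $j$ proves the theorem.
\end{proof}

\end{document}
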